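\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb, esint}

\newcommand{\R}{\mathbb{R}}
\newcommand{\AQ}{\mathcal{A}_Q(\mathbb{R}^n)}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\title[Energy decay and the Lebesgue property]{A short proof of the energy decay estimate and the Lebesgue property for Dir-stationary $Q$-valued functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of three results of S.~Lee on Dir-stationary $Q$-valued functions: the logarithmic decay of the normalized energy, the Liouville theorem, and the Lebesgue property at every point. All three follow from testing the variation formulas with the weight $(r^2-|y|^2)_+$. Our proof of the Lebesgue property uses no energy decay, no Poincar\'e inequality and no Euclidean embedding of $\AQ$. It requires only the outer variation formula.
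\end{abstract}

\maketitle

\section{Introduction}

Almgren \cite{A} introduced $Q$-valued functions as the linear model for a mass-minimizing current near a branch point. De Lellis and Spadaro \cite{DS} later recast his theory, and we follow their notation. When minimality is weakened to stationarity, the corresponding model is the following class of functions.

\begin{definition}
Let $m,n,Q\ge 1$ and let $\Omega\subset\R^m$ be open. We call $f\in W^{1,2}(\Omega,\AQ)$ Dir-stationary if it satisfies both identities below, and weakly stationary if it satisfies the second.

(1) (Inner variation) For all $\phi\in C_c^\infty(\Omega,\R^m)$,
\begin{equation}\label{eq:inner}
2\int\sum_i\langle Df_i:Df_i\cdot D\phi\rangle-\int|Df|^2\operatorname{div}\phi=0.
\end{equation}

(2) (Outer variation) For all smooth $\psi=\psi(y,p):\Omega\times\R^n\to\R^n$ that vanish for $y$ outside a compact subset of $\Omega$ and satisfy $|D_p\psi|\le C$ and $|\psi|+|D_y\psi|\le C(1+|p|)$,
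\begin{equation}\label{eq:outer}
\int\sum_i\langle Df_i:D_y\psi(y,f_i)\rangle+\int\sum_i\langle Df_i:D_p\psi(y,f_i)\cdot Df_i\rangle=0.
\end{equation}
\end{definition}

For $m=2$, Dir-stationary functions are continuous by Lin \cite{L} and H\"older continuous by Hirsch and Spolaor \cite{HS}. In every dimension, Bouafia, De Pauw and Wang \cite{BDW} showed that they have vanishing mean oscillation, and that $r^{2-m}\int_{B_r}|Df|^2=O(|\log r|^{-\alpha})$ for some $\alpha\in(0,1)$. Lee \cite{Le1} reached $\alpha=1$ and deduced a Liouville theorem and the Lebesgue property. In a recent preprint \cite{Le2}, Lee obtains H\"older continuity for $m\ge3$ by a much longer blow-up argument. That argument takes the Lebesgue property from \cite{Le1} as an input; see \cite[Section 2.2]{Le2}.

The purpose of this paper is to give simpler proofs of the main results of \cite{Le1}. The first is the decay estimate.

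\begin{proposition}\label{prop:decay}
Let $f\in W^{1,2}(\Omega,\AQ)$ be Dir-stationary. If $B_R(x)\subset\Omega$ and $0<r<R/2$, then
\begin{equation}\label{eq:decay}
\frac1{r^{m-2}}\int_{B_r(x)}|Df|^2\le\frac{2^m|B_1|}{3\log\frac{R}{2r}}\fint_{B_R(x)}|f|^2.
\end{equation}
Consequently, for $x\in\Omega$ and $0<r<\frac12\min(\dist(x,\partial\Omega),1)$,
\begin{equation}\label{eq:decay2}
\frac1{r^{m-2}}\int_{B_r(x)}|Df|^2\le\frac{C}{\log\frac1r},
\end{equation}
with $C$ depending only on $m$, $\dist(x,\partial\Omega)$ and $\|f\|_{W^{1,2}}$.
\end{proposition}

Sending $R$ to infinity gives the Liouville theorem.

\begin{theorem}\label{thm:liouville}
Every bounded Dir-stationary $f\in W^{1,2}_{\mathrm{loc}}(\R^m,\AQ)$ is constant.
\end{theorem}

The third result is the Lebesgue property. It is proved in \cite{Le1} for Dir-stationary functions. We obtain it for all weakly stationary functions, which can be discontinuous \cite[Proposition 1.6]{HS}.

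\begin{theorem}\label{thm:lebesgue}
Let $f\in W^{1,2}(\Omega,\AQ)$ be weakly stationary. Then every $x\in\Omega$ is a Lebesgue point: there is $T_x\in\AQ$ such that
\[
\lim_{r\to0}\fint_{B_r(x)}\G(f(y),T_x)^2\,dy=0.
\]
\end{theorem}

By the Lebesgue differentiation theorem, $x\mapsto T_x$ is a representative of $f$. Since Almgren's embedding $\xi$ is Lipschitz, every point is also a Lebesgue point of $\xi\circ f$.

In \cite{Le1}, the decay estimate comes from local boundedness, two identities on spheres and a nonlinear differential inequality. The Lebesgue property is then proved in two stages. The decay estimate and the Poincar\'e inequality control the mean oscillation of $\xi\circ f$, and the limit of its averages is identified through subharmonic power sums of projections of the sheets.

Our main observation is that the first stage is unnecessary. A $Q$-point is a measure on $\R^n$, and the action of $f$ on a test function is a difference of two nonnegative subharmonic functions. Such functions already have a Lebesgue point everywhere, and compactness transfers this property to $f$. The decay estimate is proved separately, and needs neither local boundedness nor a nonlinear inequality: $\fint_{B_r}|f|^2$ is a nonnegative convex function of $\log r$, and \eqref{eq:decay} is the resulting bound on its slope.

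The individual ingredients are known. Convex functions of harmonic maps are subharmonic \cite{I}, and the idea of recovering $f$ from subharmonic sums over its sheets is Lee's \cite{Le1}. A related result, which we do not need, is that partial sums of the ordered projections of the sheets are subharmonic \cite[Lemma 2.1]{Le2}. Lemma \ref{lem:sub} is a classical fact of potential theory; see \cite{BBP} for far more general versions. The convexity in $\log r$ is a form of Almgren's monotonicity of the normalized energy; compare \cite[Proposition 1.2]{BP} for minimizers. A bound for the energy by increments of $\fint_{B_r}|f|^2$ appears in \cite[Section 1.2]{Le2}. Finally, powers of $r^2-|y|^2$ are familiar weights in unique continuation \cite{K}.

Section 2 contains a formula for ball averages and the lemma on subharmonic functions. The three results are proved in Section 3.

\section{Preliminaries}

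For $T=\sum_i[\![P_i]\!]\in\AQ$ and a continuous $\varphi:\R^n\to\R$, we write
\[
\langle T,\varphi\rangle=\sum_i\varphi(P_i),\qquad |T|^2=\sum_i|P_i|^2.
\]
Both expressions are continuous in $T$, and the sets $\{|T|\le M\}$ are compact. Apart from the basic definitions, we take from \cite{DS} only the chain rule \cite[Propositions 1.12 and 2.8]{DS}, in the following form. If $f\in W^{1,2}(\Omega,\AQ)$ and
\begin{equation}\label{eq:phi}
\varphi(p)=|p|^2+\zeta(p),\qquad \zeta\in C_c^\infty(\R^n),
\end{equation}
then $u=\langle f,\varphi\rangle$ belongs to $W^{1,1}_{\mathrm{loc}}(\Omega)$ and $Du=\sum_iD\varphi(f_i)\cdot Df_i$.

We will test with $\phi(y)=\eta(y)y$ and $\psi(y,p)=\eta(y)D\varphi(p)$, where
\[
\eta(y)=(r^2-|y|^2)_+,\qquad \overline{B}_r\subset\Omega.
\]
Although $\eta$ is only Lipschitz, this is allowed by dominated convergence. Indeed, its mollifications converge uniformly, and their gradients converge boundedly almost everywhere.

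\begin{lemma}\label{lem:mean}
Let $f$ be weakly stationary, let $\varphi$ be as in \eqref{eq:phi}, and set $u=\langle f,\varphi\rangle$. For $x\in\Omega$ and $0<r<\dist(x,\partial\Omega)$,
\begin{equation}\label{eq:mean}
r\frac{d}{dr}\fint_{B_r(x)}u=\frac12\fint_{B_r(x)}(r^2-|y-x|^2)\sum_i\langle Df_i:D^2\varphi(f_i)\cdot Df_i\rangle\,dy.
\end{equation}
In particular, if $\varphi$ is convex, then $\fint_{B_r(x)}u$ is nondecreasing in $r$.
\end{lemma}

\begin{proof}
Assume $x=0$. The average $\fint_{B_r}u=\fint_{B_1}u(rz)\,dz$ is $C^1$ in $r$, and
\[
r\frac{d}{dr}\fint_{B_r}u=\fint_{B_r}y\cdot Du=-\frac12\fint_{B_r}D\eta\cdot Du.
\]
This is clear for smooth $u$ and follows for $u\in W^{1,1}_{\mathrm{loc}}$ by approximation. For $\psi=\eta\,D\varphi$, the first integral in \eqref{eq:outer} equals $\int D\eta\cdot Du$, so \eqref{eq:outer} gives \eqref{eq:mean}.
\end{proof}

\begin{lemma}\label{lem:sub}
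Let $u\in L^1_{\mathrm{loc}}(\Omega)$ be nonnegative, and suppose that $\fint_{B_r(y)}u$ is nondecreasing in $r\in(0,\dist(y,\partial\Omega))$ for each $y\in\Omega$. Then $u$ is locally essentially bounded, and for every $x\in\Omega$ there is $c\in\R$ such that $\fint_{B_r(x)}|u-c|\to0$ as $r\to0$.
\end{lemma}

\begin{proof}
Let $M_r$ be the essential supremum of $u$ on $B_r(x)$, and let $c=\lim_{r\to0}M_r\in[0,\infty]$. Fix $0<s<\dist(x,\partial\Omega)$. By the Lebesgue differentiation theorem, $u(y)\le\fint_{B_s(y)}u$ for a.e.\ $y$ near $x$. The right side is continuous in $y$, so
\[
c\le\fint_{B_s(x)}u.
\]
Hence $M_r$ is finite for small $r$. Taking $s=r$, we obtain
\[
\fint_{B_r(x)}|u-c|\le\fint_{B_r(x)}(M_r-u)+(M_r-c)\le2(M_r-c)\to0.\qedhere
\]
\end{proof}

\section{Energy decay estimate and the Lebesgue property}

We begin with the decay estimate, which is the only place where the inner variation is used.

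\begin{proof}[Proof of Proposition \ref{prop:decay}]
Assume $x=0$. For $0<r\le R$, set
\[
H(r)=\fint_{B_r}|f|^2,\qquad W(r)=\int_{B_r}(r^2-|y|^2)|Df|^2=\int_0^r2s\int_{B_s}|Df|^2\,dy\,ds.
\]
Let $r<R$. On $B_r$, the field $\phi=\eta y$ satisfies $D\phi=\eta I-2y\otimes y$ and $\operatorname{div}\phi=(m+2)\eta-2r^2$. Since $W'(r)=2r\int_{B_r}|Df|^2$, formula \eqref{eq:inner} reads
\[
rW'(r)-mW(r)=4\int_{B_r}\sum_i|Df_i\cdot y|^2\ge0.
\]
Thus $W(r)/|B_r|$ is nondecreasing. By \eqref{eq:mean} with $\varphi=|p|^2$, this quotient equals $rH'(r)$. Therefore, for $2r<R$,
\[
H(R)\ge\int_{2r}^R\frac{W(s)}{|B_s|}\,\frac{ds}{s}\ge\frac{W(2r)}{|B_{2r}|}\log\frac R{2r}.
\]
As $W(2r)\ge3r^2\int_{B_r}|Df|^2$, this proves \eqref{eq:decay}.

For \eqref{eq:decay2}, take $R=\min(\dist(x,\partial\Omega),1)$. If $r\le R^2/4$, then $\log\frac R{2r}\ge\frac12\log\frac1r$ and \eqref{eq:decay} applies. Otherwise $r^{2-m}\log\frac1r\le r^{1-m}\le(4/R^2)^{m-1}$, and it suffices to bound the energy on $B_r$ by the energy on $\Omega$.
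\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:liouville}]
Letting $R\to\infty$ in \eqref{eq:decay} shows that $\int_{B_r}|Df|^2=0$ for every $r$. Hence $f$ is constant.
\end{proof}

We now turn to the Lebesgue property, whose proof relies only on Section 2.

\begin{proof}[Proof of Theorem \ref{thm:lebesgue}]
Enumerate the open balls of $\R^n$ with rational center and radius. For each $k\ge1$, choose $\zeta_k\in C_c^\infty(\R^n)$ that is positive on the $k$-th ball and zero elsewhere, scaled so that $\zeta_k+|D^2\zeta_k|\le2^{-k}$. These functions separate $Q$-points. Indeed, if $S\ne T$, some $a\in\R^n$ has different multiplicities in $S$ and $T$. Then $\langle S,\zeta_k\rangle\ne\langle T,\zeta_k\rangle$ whenever the $k$-th ball contains $a$ and no other point of $S$ or $T$.

Fix $x\in\Omega$. The functions $|p|^2$ and $|p|^2+\zeta_k(p)$ are convex and nonnegative, so Lemmas \ref{lem:mean} and \ref{lem:sub} apply to $|f|^2$ and to $|f|^2+\langle f,\zeta_k\rangle$. In particular, there is a compact set $K\subset\AQ$ with $f(y)\in K$ for a.e.\ $y$ near $x$. By subtraction, there are also numbers $c_k$, necessarily in $[0,2^{-k}Q]$, such that
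\[
\lim_{r\to0}\fint_{B_r(x)}|\langle f,\zeta_k\rangle-c_k|=0.
\]
Define
\[
F(T)=\sum_{k\ge1}|\langle T,\zeta_k\rangle-c_k|,\qquad T\in\AQ.
\]
The $k$-th term is at most $2^{-k}Q$. Hence $F$ is continuous and $\fint_{B_r(x)}F(f)\to0$, which forces $\min_KF=0$. Since the $\zeta_k$ separate $Q$-points, $F$ has exactly one zero $T_x$.

Let $\varepsilon>0$. On the compact set $\{T\in K:\G(T,T_x)^2\ge\varepsilon\}$, the function $F$ has a positive lower bound. So there is $C_\varepsilon<\infty$ with
\[
\G(T,T_x)^2\le\varepsilon+C_\varepsilon F(T)\qquad\text{for all }T\in K.
\]
Setting $T=f(y)$ and averaging gives $\limsup_{r\to0}\fint_{B_r(x)}\G(f,T_x)^2\le\varepsilon$. As $\varepsilon$ is arbitrary, the theorem follows.
\end{proof}

Unlike Theorem \ref{thm:lebesgue}, Theorem \ref{thm:liouville} fails without the inner variation. To see this, we adapt the example in \cite[Remark 1.5]{HS}. For $m\ge3$, let $v=(1-|y|^{2-m})_+$ and $f=[\![v]\!]+[\![-v]\!]$. The left side of \eqref{eq:outer} is $\int Dv\cdot Dw$, where $w=\psi(y,v)-\psi(y,-v)$ is Lipschitz, compactly supported and zero on $\overline B_1$. This integral vanishes because $v$ is harmonic outside $\overline B_1$. Thus $f$ is bounded, weakly stationary on $\R^m$ and not constant.

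\end{document}
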